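\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Rational threefold singularities]
{Fundamental groups of\\ rational threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

By the {\it link group} of a normal, isolated, complex singularity $(x\in X)$ we mean the fundamental group of its link $\Lk(x\in X)$. Kapovich and Koll\'ar proved that every finitely presented group is the link group of a threefold singularity \cite{KK}. Much less is known for rational singularities, and \cite[Rem.23]{Kol14} raises the question of which groups occur for them in dimension 3 or higher.

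The constructions of \cite{KK, Kol14} start with a complex $\CC$ that is {\it $\Q$-acyclic}, meaning that it has the rational homology of a point. They realize $\CC$ as the dual complex of a resolution and obtain $\pi_1(\CC)$ as the link group. In every dimension $\geq 4$ this gives all finitely presented groups that are {\it $\Q$-superperfect}, that is, satisfy $H_1(G,\Q)=H_2(G,\Q)=0$ \cite[Thm.22]{Kol14}.

In dimension 3 the group $\pi_1(\CC)$ must have a balanced presentation \cite[Sec.7]{KK}. This already rules out $(\Z/2)^2$, the alternating group $A_5$, and every other finite group with nontrivial Schur multiplier.

We show that the link group itself is not subject to this restriction. The action of $G$ on a 2-complex does not have to be free.

\begin{thm}\label{main.thm}
Let $G$ be a group that acts properly and cocompactly on a simply connected simplicial complex $K$ of dimension $\leq 2$. Assume that $K/G$ is $\Q$-acyclic. Then there is a 3-dimensional, isolated, rational singularity $(x\in X)$ such that $\pi_1\bigl(\Lk(x\in X)\bigr)\cong G$.
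\end{thm}

A substantial part of the proof is needed already when $K$ is a point. This gives the first of the following examples.

\begin{thm}\label{exmp.thm}
Each of the following is the link group of a 3-dimensional, isolated, rational singularity.
\begin{enumerate}
\item Every finite group.
\item Every finitely generated Coxeter group.
\item Thompson's infinite simple group $V$.
\item The wreath product $(\Gamma\times\Gamma)\rtimes \Z/2$, for every finitely presented group $\Gamma$ such that $H_1(\Gamma,\Z)=H_2(\Gamma,\Z)=0$.
\end{enumerate}
\end{thm}

The dimension in (\ref{exmp.thm}.1) is the smallest possible, since finite link groups of surface singularities embed into $GL_2(\C)$.

For a large class of groups, Theorem \ref{main.thm} decides exactly which of the examples of \cite[Thm.22]{Kol14} descend to dimension 3. The class consists of the virtually RFRS groups of Agol; see Definition \ref{rfrs.defn}. It contains every group with a finite index subgroup that embeds into a right-angled Artin group \cite{Ago08}. In particular it contains finitely generated virtually Abelian groups and cubulated hyperbolic groups \cite{Ago13}.

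\begin{thm}\label{conv.thm}
For a $\Q$-superperfect, virtually RFRS group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is the link group of a 3-dimensional, isolated, rational singularity.
\item $G$ acts properly and cocompactly on a simply connected simplicial complex of dimension $\leq 2$ with $\Q$-acyclic quotient.
\end{enumerate}
\end{thm}

As in \cite{Kol11, KK, Kol14}, we first build the exceptional divisor and then a singularity around it. Our exceptional divisor is an orbifold surface $Z$. Its stabilizers have to be cyclic for the link to be a manifold, and rationality requires $H^1(Z,\OO_Z)=H^2(Z,\OO_Z)=0$. The usual complete intersection surfaces with a given finite fundamental group fail the second condition.

We use instead a ruled surface over a general curve in a compactified Hurwitz space. Its singular fibers impose the multiplication table of the finite group. The base curve may have high genus, but its contribution to $H^1(\OO)$ is removed by attaching a rational surface along a section. These pieces are then joined by a surface with prescribed dual complex, supplied by \cite[Thm.1]{Kol14}.

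\begin{say}[Open problems]\label{open.say}
We do not obtain a description of all link groups of rational singularities. Two cases are not addressed by our method.
\medskip

(\ref{open.say}.1) In our examples, small loops around the exceptional divisors have finite order in the link group. For surface singularities they usually have infinite order. Which additional $\Q$-superperfect groups does this allow in dimension 3? By Theorem \ref{conv.thm}, none of them is virtually RFRS.
\medskip

(\ref{open.say}.2) All of our groups are $\Q$-superperfect. Other groups do occur; for instance, Proposition \ref{sing.prop} applies to a fake projective plane. A complete answer would thus have to account for the fundamental groups of smooth projective varieties without holomorphic forms.
\end{say}

\section{Balanced groups and orbifold surfaces}

We work over $\C$. The normal closure of a subset $R$ of a group is denoted by $\ncl{R}$.

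\begin{defn}\label{bal.defn}
Let $\Lambda$ be a finite, connected graph of finite groups, with vertex groups $F_v$ and fundamental group $\pi_1(\Lambda)$. Let $b$ be the first Betti number of the underlying graph $|\Lambda|$. A group $G$ is {\it balanced over finite groups} if $H_1(G,\Q)=0$ and
$$
G\cong \pi_1(\Lambda)/\ncl{r_1,\dots,r_b}
$$
for some such $\Lambda$ and some $r_1,\dots,r_b\in\pi_1(\Lambda)$.
\end{defn}

The proof of Theorem \ref{main.thm} uses its hypothesis only through the next lemma.

\begin{lem}\label{action.lem}
A group $G$ as in Theorem \ref{main.thm} is balanced over finite groups.
\end{lem}

Proof. After barycentric subdivision, the stabilizer of each simplex fixes it pointwise. Let $\Lambda$ be the quotient graph of groups for the action on the 1-skeleton $K^1$. Bass--Serre theory gives an exact sequence
$$
1\to \pi_1(K^1)\to \pi_1(\Lambda)\to G\to 1.
$$
As $K$ is simply connected, the kernel is normally generated by one element for each 2-cell of $K/G$. There are $b$ such cells since $\chi(K/G)=1$. Finally $H_1(G,\Q)=H_1(K/G,\Q)=0$. \qed
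\medskip

A homological criterion follows from a variant of the Wirtinger approximations used in knot theory \cite{Sim}.

\begin{lem}\label{homol.lem}
Let $G$ be a finitely presented group that is the normal closure of a finite subgroup $F$. Assume that $H_1(F,\Z)\to H_1(G,\Z)$ is injective and $H_2(F,\Z)\to H_2(G,\Z)$ is surjective. Then $G$ is balanced over finite groups.
\end{lem}

Proof. Choose $g_0=1,g_1,\dots,g_s$ such that the subgroups $g_iFg_i^{-1}$ generate $G$. Take letters $x_1,\dots,x_s$ and set $x_0:=1$. Expressing each $g_i$ in terms of these subgroups gives a word $w_i$ in the subgroups $x_jFx_j^{-1}$ of $F*\langle x_1,\dots,x_s\rangle$. Put
$$
G_0:=\bigl(F*\langle x_1,\dots,x_s\rangle\bigr)/\ncl{x_i^{-1}w_i: 1\leq i\leq s}.
$$
Then $G_0$ is balanced over finite groups, it is generated by the $x_jFx_j^{-1}$, and $H_1(G_0,\Z)=H_1(F,\Z)$. Let $N=\ncl{n_1,\dots,n_l}$ be the kernel of $G_0\to G$. The exact sequence
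$$
H_2(G_0,\Z)\to H_2(G,\Z)\to N/[N,G_0]\to H_1(G_0,\Z)\to H_1(G,\Z)
$$
shows that $N=[N,G_0]$. So $G$ is obtained from $G_0$ by imposing the finitely many relations $[x_j^{-1}n_ax_j,f]=1$, where $f\in F$. To impose one of them, add to the graph a loop with edge group $\langle f\rangle$, whose stable letter $t$ commutes with $f$, and add the relation $t=x_j^{-1}n_ax_j$. This increases both $b$ and the number of relations by 1. \qed

\begin{say}[Normalizing the graph]\label{norm.say}
We may assume that $\Lambda$ in Definition \ref{bal.defn} has the following properties.
\begin{enumerate}
\item The edge groups are cyclic.
\item There are no loops or multiple edges.
\item The vertices are of two kinds, {\it main} and {\it auxiliary}. For each main vertex $v$ and each $1\neq f\in F_v$ there is an auxiliary vertex of valency 1 with group $\langle f\rangle$, joined to $v$ by an edge with group $\langle f\rangle$. There are no other auxiliary vertices.
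\end{enumerate}
For (1), replace an edge with group $F_e$ by parallel edges with groups $\langle f\rangle$, one for each $f\in F_e$, and add $|F_e|-1$ relations that identify their stable letters. Then subdivide the edges to get (2), call all vertices obtained so far main, and attach the auxiliary ones. The last two steps change neither $\pi_1(\Lambda)$ nor $b$.
\end{say}

\begin{defn}[Orbifold snc surfaces]\label{orb.defn}
An {\it orbifold} is a reduced, separated Deligne--Mumford stack of finite type with trivial generic stabilizers. It may be singular. Its fundamental group always means the orbifold fundamental group. The cohomology of its structure sheaf equals that of the coarse space.

An {\it orbifold snc surface} is a connected orbifold $Z$ whose irreducible components are smooth with projective coarse spaces, and whose local charts are of the following types.
\begin{enumerate}
\item $(xy=0)\subset\C^3$ or $(xyz=0)\subset \C^3$, with trivial stabilizer.
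\item $\C^2$ with a linear action of $\mu_k$, for some $k\geq 1$.
\item $(xy=0)\subset\C^3$, where $\mu_k$ acts by $(x,y,z)\mapsto(x,y,\zeta z)$ and $k\geq 2$.
\end{enumerate}
In case (3) the origin is called a {\it pole}. A line bundle on $Z$, or on one of its components, is {\it good} if every stabilizer acts faithfully on the fiber and the bundle is equivariantly isomorphic to $\OO\bigl((z=0)\bigr)$ near every pole. We call $Z$ {\it good} if each component carries a good line bundle. A line bundle is {\it ample} if a positive power of it descends to an ample bundle on the coarse space.
\end{defn}

We glue orbifolds along closed suborbifolds freely; see \cite{AHHR} for the existence of such push-outs.

\section{Construction of orbifold surfaces}

\begin{defn}[Blocks]\label{block.defn}
For $k\geq 1$, the {\it football} of order $k$ is $[\PP^1/\mu_k]$, where $\mu_k$ acts by $z\mapsto\zeta z$. Its {\it poles} are $0$ and $\infty$. Its fundamental group is $\Z/k$, and we use a small loop around $0$ as the generator.

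A {\it block} is a pair $(S,\Gamma)$ with the following properties.
\begin{enumerate}
\item $S$ is an orbifold snc surface and $H^1(S,\OO_S)=H^2(S,\OO_S)=0$.
\item $\Gamma$ is a connected snc curve in the smooth locus of $S$. Some of its components are designated as footballs. These are pairwise disjoint, and each contains exactly one node of $\Gamma$, which is not a pole.
\item The other components of $\Gamma$ are copies of $\PP^1$ with trivial stabilizers, each containing at most 3 nodes of $\Gamma$. Their union is denoted by $\Gamma^\circ$.
\item Near a pole of a football, $S$ has a chart where $\mu_k$ acts by $(z,t)\mapsto(\zeta z,t)$ and the football is $(t=0)$. Each component of $S$ carries a good line bundle that is isomorphic to $\OO\bigl((z=0)\bigr)$ in these charts.
\end{enumerate}
Blowing up a node of $\Gamma$ and adding the exceptional curve to $\Gamma^\circ$ gives another block with the same fundamental group.
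\end{defn}

Most of the geometry is in the next lemma. The use of degenerate fibers to kill simple closed curves goes back to Bogomolov and Katzarkov \cite{BK}.

\begin{lem}\label{finite.lem}
Let $F$ be a finite group and $f_1,\dots,f_r\in F$. There is a block $(S,\Gamma)$ such that
\begin{enumerate}
\item $\pi_1(S)\cong F$,
\item $\Gamma$ is a tree of curves with exactly $r$ footballs, and
\item the $i$th football has the same order as $f_i$, and its generator maps to a conjugate of $f_i$.
\end{enumerate}
\end{lem}

Proof. Let $g_1,\dots,g_m$ be the sequence that lists all elements of $F$ three times in succession, then lists $f_1,\dots,f_r$, and ends with $g_m=1$. Let $P$ be a sphere with $2m$ punctures and write
$$
\pi_1(P)=\langle x_1,y_1,\dots,x_m,y_m \mid x_1y_1\cdots x_my_m\rangle .
$$
Define a surjection $\rho:\pi_1(P)\to F$ by $\rho(x_i)=g_i$ and $\rho(y_i)=g_i^{-1}$. Its kernel is normally generated by the elements
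$$
x_iy_j\quad (i\leq j,\ g_i=g_j)\qtq{and}
x_ix_jy_l\quad (i<j<l,\ g_ig_j=g_l).
\eqno{(\ref{finite.lem}.4)}
$$
Indeed, modulo the first set, $y_i=x_i^{-1}$ and $x_i$ depends only on $g_i$. The second set then gives the multiplication table of $F$. The factors in (\ref{finite.lem}.4) appear in their standard order, so each of these elements is represented by a simple closed curve enclosing 2 or 3 punctures.

{\it Step 1: The surface.} By \cite{ACV}, admissible $F$-covers of stable, $2m$-pointed curves of genus 0 form a proper Deligne--Mumford stack, quasi-finite over $\bar M_{0,2m}$. In a family of such covers, $F$ acts freely away from the nodes and the marked points. The stabilizer of a marked point acts by $z\mapsto \zeta z$. The stabilizer of a node, with branches $u,v$, acts by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$.

Consider the irreducible component containing the covers given by $\rho$. Pinch the disjoint curves $x_iy_i$ for $1\leq i\leq m$ and $x_1y_1\cdots x_jy_j$ for $2\leq j\leq m-2$. The limit is a point $\xi$ of this component, a Harbater--Mumford cover. Its base curve consists of $m-2$ components with 3 nodes each, and of $m$ tails. The $i$th tail carries the punctures corresponding to $x_i$ and $y_i$. The cover is unramified over all nodes.

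Choose a smooth, projective variety $H$ with a generically finite morphism onto this component. Since $g_m=1$, after an \'etale cover of $H$ the last marked point lifts to a section of the family of covers. After a blow-up, some divisor of $H$ maps to $\xi$. Let $H^\circ\subset H$ be the preimage of $M_{0,2m}$.

Let $B\subset H$ be a general complete intersection curve of very ample divisors and set $B^\circ:=B\cap H^\circ$. Then $B$ meets every divisorial component of $H\setminus H^\circ$, transversally and at general points. By the Lefschetz theorem for quasi-projective varieties \cite[II.5.1]{GM}, $\pi_1(B^\circ)\to\pi_1(H^\circ)$ is surjective.

The total space of the family of covers over $B$ has singularities $(uv=t^a)$. Let $\tilde S\to B$ be its minimal resolution. The fibers are still nodal, and the stabilizers have the same description as above. Set $S_1:=[\tilde S/F]$ and let $\sigma\cong B$ be its last marked section. Blowing up the singular points of a plane model of $B$ gives a smooth rational surface $T\supset B$. Define
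$$
S:=S_1\cup_{\sigma=B}T.
$$

{\it Step 2: The block.} The coarse space of $S_1$ has rational singularities and is birationally ruled over $B$. Hence the restrictions $H^i(S_1,\OO)\to H^i(\sigma,\OO)$ are isomorphisms. By the Mayer--Vietoris sequence, $H^i(S,\OO)=H^i(T,\OO)=0$ for $i>0$.

Each singular fiber of $S_1\to B$ is a tree of curves. Color its components black and white so that adjacent ones have different colors. The sum of all marked sections and all black components defines a line bundle as in (\ref{block.defn}.4). On $T$ we use the trivial bundle.

Take a fiber of $S_1$ over a point of $B$ that maps to $\xi$. It is the base curve of $\xi$, with the $i$th tail turned into a football whose order is that of $g_i$, and possibly with chains of rational curves inserted at the nodes. Remove all tails except those corresponding to $f_1,\dots,f_r$ and call the result $\Gamma$. It is disjoint from $\sigma$, which meets only the last tail.

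{\it Step 3: The fundamental group.} Removing the singular fibers and the first $2m-1$ marked sections from $S_1$ leaves a fiber bundle over $B^\circ$ with section $\sigma$. Its fundamental group surjects onto $\pi_1(S_1)$. So $\pi_1(S_1)$ is generated by the images of $\pi_1(P)$ and $\pi_1(\sigma)$, where we identify $P$ with the punctured fiber over a general point $b_0\in B^\circ$. The cover $\tilde S\to S_1$ is trivial over $\sigma$. Thus $\rho$ factors as a composite of surjections
$$
\pi_1(P)\to \pi_1(S)=\pi_1(S_1)/\ncl{\pi_1(\sigma)}\to F.
$$
It remains to show that each curve $\gamma$ in (\ref{finite.lem}.4) is trivial in $\pi_1(S_1)$.

There is a path in $\bar M_{0,2m}$, from the image of $b_0$ to a general point of a boundary divisor, along which $\gamma$ is pinched to a node. We may assume that $H\to \bar M_{0,2m}$ is finite over the end point, and finite \'etale over the rest of the path. The lift starting at $b_0$ then ends at a general point of a divisor $H_\gamma\subset H\setminus H^\circ$.

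The family is topologically locally trivial over a connected, Zariski open subset of $H_\gamma$. Sliding the end point in this subset, we may assume that the path ends with a short arc in $B$ leading to a point of $B\cap H_\gamma$. Since $\pi_1(B^\circ)\to\pi_1(H^\circ)$ is surjective, the rest of the path is homotopic in $H^\circ$ to a path in $B^\circ$.

Hence $\gamma$ is a vanishing cycle of the family over $B$. As $\rho(\gamma)=1$, it lifts to a closed vanishing cycle of $\tilde S\to B$, which is null-homotopic in $\tilde S$. This proves (1). Assertions (2--3) hold by the choice of $\Gamma$. \qed
\medskip

We also need to represent an element of finite order by a cycle of rational curves with trivial stabilizers.

\begin{lem}\label{cyclic.lem}
For every $k\geq 2$ there is a block $(S,\Gamma)$ with a single football $\Phi$, of order $k$, such that $\pi_1(\Phi)\to\pi_1(S)$ is an isomorphism and $\pi_1(\Gamma^\circ)\to\pi_1(S)$ is surjective.
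\end{lem}

Proof. Let $\zeta$ be a primitive $k$th root of unity, acting on $\PP^1\times\PP^1$ by $(x,y)\mapsto(\zeta x,y)$. Let $\tilde S$ be the blow-up of $(0,0)$ and $(\infty,\infty)$, and set $S_0:=[\tilde S/\mu_k]$. Then $\pi_1(S_0)=\mu_k$ and $H^i(S_0,\OO)=0$ for $i>0$.

The points with nontrivial stabilizer are the birational transforms of $(x=0)$ and $(x=\infty)$, and one further point on each exceptional curve. The sum of these two transforms and of the two exceptional curves gives a line bundle as in (\ref{block.defn}.4).

The curves $(y=\zeta^ax)$ become disjoint on $\tilde S$, so their common image $A\subset S_0$ is a smooth rational curve with trivial stabilizers. The same holds for the image $N$ of the curves $(x=\zeta^a)$. The image $\Phi$ of $(y=2)$ is a football, and it meets each of $A$ and $N$ once. The set $A\cap N$ consists of the images of the $k$ points $(\zeta^a,\zeta^a)$.

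Blow up $A\cap\Phi$ and the points of $A\cap N$ with $a\neq 0,1$. Let $S$ be the result and $\Gamma$ the birational transform of $A\cup N\cup\Phi$. The cycle $\Gamma^\circ=A\cup N$ lifts to a path that runs from $(1,1)$ to $(\zeta,\zeta)$ along $(y=x)$, and then to $(\zeta,1)$ along $(x=\zeta)$. So it represents the generator $\zeta$. \qed
\medskip

The following case of \cite[Thm.1]{Kol14} is used to join the blocks: every finite simplicial complex of dimension $\leq 2$ is the dual complex of a projective snc surface whose strata are all rational.

\begin{prop}\label{surf.prop}
Let $G$ be balanced over finite groups. Then there is a good orbifold snc surface $Z$ such that $\pi_1(Z)\cong G$ and $H^1(Z,\OO_Z)=H^2(Z,\OO_Z)=0$.
\end{prop}

Proof. Write $G=\pi_1(\Lambda)/\ncl{r_1,\dots,r_b}$ with $\Lambda$ as in Paragraph \ref{norm.say}, and fix a generator of each edge group.

For a main vertex $v$, apply Lemma \ref{finite.lem} to $F_v$ and the generators of the adjacent edge groups. For an auxiliary vertex use Lemma \ref{cyclic.lem}. We get blocks $(S_v,\Gamma_v)$ with $\pi_1(S_v)=F_v$ and with one football for each edge at $v$. Let $\Theta_v$ be the dual graph of $\Gamma_v^\circ$. After blowing up nodes, we may assume that $\Theta_v$ has no multiple edges and that different footballs meet different components of $\Gamma_v^\circ$.

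For each edge $e=vw$, identify the two corresponding footballs, matching $0$ with $0$, $\infty$ with $\infty$, and the two nodes with each other. Call the resulting football $\Phi_e$ and the common node $p_e$. We obtain
$$
\Sigma:=\cup_vS_v\ \supset\ \Gamma^\circ:=\cup_v\Gamma_v^\circ .
$$
Conjugating the edge maps of a graph of groups does not change its fundamental group. So $\pi_1(\Sigma)\cong\pi_1(\Lambda)$ by van Kampen's theorem.

We claim that $\pi_1(\Gamma^\circ)\to\pi_1(\Sigma)$ is surjective. Each $\Gamma_v^\circ$ is connected and contains the points $p_e$ for all edges at $v$. It is therefore enough to show that the image contains each $F_v$, transported to the base point along $\Gamma^\circ$. For auxiliary vertices this holds by Lemma \ref{cyclic.lem}. For a main vertex, (\ref{norm.say}.3) then shows that the image meets every conjugacy class of $F_v$. No proper subgroup of a finite group does so, and the claim follows.

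Let $\Theta$ be the graph obtained from $\coprod_v\Theta_v$ by identifying, for each edge $e$, the two vertices whose curves pass through $p_e$. Call the resulting vertex $u_e$. Then $\pi_1(\Theta)=\pi_1(\Gamma^\circ)$. By the claim, the $r_i$ are represented by closed edge paths in $\Theta$. Attach $b$ discs to $\Theta$ along these paths, and triangulate the result without subdividing $\Theta$. Call this complex $\CC_0$.

Enlarge $\CC_0$ to a simplicial complex $\CC$ by adding
\begin{enumerate}
\item a new vertex $v$ and the cone $v*\Theta_v$, for each vertex $v$ of $\Lambda$, and
\item the triangle $\{v,w,u_e\}$, for each edge $e=vw$.
\end{enumerate}
Let $D$ be a projective snc surface with rational strata and dual complex $\CC$. Let $W\subset D$ be the union of the components corresponding to the vertices of $\CC_0$.

The link of $v$ in $\CC$ is the dual graph of $\Gamma_v$. Since 3 points on $\PP^1$ have no moduli, the curve $W\cap\bigl(\cup_vD_v\bigr)$ is isomorphic to $\Gamma^\circ$, compatibly with the labeling of the components. Set
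$$
Z:=W\cup_{\Gamma^\circ}\Sigma .
$$
At a node of $\Gamma^\circ$, one of $W,\Sigma$ is smooth and the other has two branches, so $Z$ has a triple point $(xyz=0)$ there. At the poles of the footballs of order $\geq 2$ we get charts of type (\ref{orb.defn}.3). Thus $Z$ is an orbifold snc surface, and it is good by (\ref{block.defn}.4).

The strata of $W$ are simply connected, hence $\pi_1(W)=\pi_1(\CC_0)$. Therefore
$$
\pi_1(Z)=\pi_1(\CC_0)*_{\pi_1(\Theta)}\pi_1(\Sigma)=\pi_1(\Lambda)/\ncl{r_1,\dots,r_b}=G.
$$

Finally, cover $Z$ by the $S_v$ and the components of $W$. The nerve of this closed cover is $\CC$. Its members and their nonempty intersections are connected and have $H^i(\OO)=0$ for $i>0$. The Mayer--Vietoris resolution of $\OO_Z$ gives $H^i(Z,\OO_Z)=H^i(\CC,\C)$.

Collapse the triangles in (2) through their free edges $vw$. Since the cones in (1) are contractible, $\CC$ is homotopy equivalent to $|\Lambda|$ with $b$ discs attached. So $\chi(\CC)=1$. Moreover $\pi_1(\CC)$ is a quotient of $G$, so $H_1(\CC,\Q)=0$. Hence $\CC$ is $\Q$-acyclic. \qed

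\section{Construction of rational singularities}

The surface of Proposition \ref{surf.prop} need not be projective. This is corrected by blowing up points on the double curves.

\begin{lem}\label{proj.lem}
Let $Z$ be a good orbifold snc surface. There is an orbifold snc surface $Z'$ with an ample, good line bundle such that $\pi_1(Z')\cong\pi_1(Z)$ and $H^i(Z',\OO)\cong H^i(Z,\OO)$ for every $i$.
\end{lem}

Proof. Let $Z_i$ be the components, $D:=\sing Z$ and $D_i:=D\cap Z_i$. Let $A$ be the line bundle on $D$ defined by the sum of the poles and of one general point on each component. It is ample.

On $Z_i$ choose a good line bundle $L_i$ and the pull-back $H_i$ of an ample line bundle on the coarse space. The stabilizers act trivially on $L_i|_{D_i}\otimes A^{-1}$, so this bundle descends to the coarse space of $D_i$. For $m\gg 1$ we can thus write
$$
(L_i\otimes H_i^m)|_{D_i}\cong A|_{D_i}\otimes\OO_{D_i}(P_i),
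$$
where $P_i$ is a set of distinct smooth points of $D_i$ with trivial stabilizer. We may also assume that $(L_i\otimes H_i^m)(-D_i)$ is ample.

Let $q_i:Z'_i\to Z_i$ be the blow-up of $P_i$, with exceptional curve $E_i$. Let $D'_i\cong D_i$ be the birational transform of $D_i$. Then
$$
L'_i:=q_i^*(L_i\otimes H_i^m)(-E_i)\cong q_i^*\bigl((L_i\otimes H_i^m)(-D_i)\bigr)\otimes\OO(D'_i)
$$
restricts to $A$ on $D'_i$ and has degree 1 on each exceptional curve. The second expression shows that it has positive degree on all other curves, and positive self-intersection. By Nakai's criterion it is ample.

Glue the $Z'_i$ along $D$ as before to get $Z'$. The $L'_i$ glue along $A$ to an ample, good line bundle. The blow-ups change neither $\pi_1$ nor $H^i(\OO)$ of the components, so the same holds for their union. \qed
\medskip

The next result is an orbifold version of the construction in \cite{Kol11}. We obtain it by perturbing the cone over $Z$. The use of ordinary double points to compare loops around different components is also from \cite{Kol11}; for the removal of the remaining cyclic kernel compare \cite[Sec.6]{KK}.

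\begin{prop}\label{sing.prop}
Let $Z$ be a good orbifold snc surface such that $H^1(Z,\OO_Z)=H^2(Z,\OO_Z)=0$. Then $\pi_1(Z)$ is the link group of a 3-dimensional, isolated, rational singularity.
\end{prop}

Proof. {\it Step 1: The polarization.} By Lemma \ref{proj.lem} we may assume that $Z$ has an ample, good line bundle $M$. Let $N$ be a common multiple of the orders of the stabilizers. Blow up two general points, with exceptional curves $E_1,E_2$, and keep the name $Z$. Choose $a\equiv 1 \bmod N$ so large that $L_0:=M^a(-E_1-E_2)$ is ample. For large $d\equiv 1\bmod N$, the bundle $L:=L_0^d(-E_1)$ is ample and good, and
$$
(L\cdot E_1)=d+1,\qquad (L\cdot E_2)=d.
\eqno{(\ref{sing.prop}.1)}
$$
Let $T^i:={\mathcal Ext}^i(\Omega_Z,\OO_Z)$. The sheaf $T^1$ is a line bundle on $D:=\sing Z$, and the stabilizers of the poles act trivially on its fibers. For $d\gg 1$,
$$
H^i(Z,L^j)=H^i(Z,T^0\otimes L^j)=H^i(Z,T^1\otimes L^j)=0\qtq{for all} i,j\geq 1.
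\eqno{(\ref{sing.prop}.2)}
$$
This follows from Fujita's vanishing theorem \cite[1.4.35]{Laz} on the coarse space, applied separately to each residue class of $j$ modulo $N$.

Since $L$ is good, $(T^1\otimes L)(-\mbox{poles})$ descends to the coarse space of $D$, where it is very ample for $d\gg1$. So there is a section $g\in H^0(D,T^1\otimes L)$ that has only simple zeros, has none at the triple points, and has at least one on each component of $D$.

{\it Step 2: Perturbing the cone.} Set $U:=\spec_Z\bigoplus_{j\in\Z}L^j$. The stabilizers act faithfully on $L$, so $U$ is a scheme. It has a $\Gm$-action and hypersurface singularities. Its first order deformations are given by $\operatorname{Ext}^1(\Omega_U,\OO_U)$ and the obstructions lie in $\operatorname{Ext}^2(\Omega_U,\OO_U)$. Both groups are graded.

The tangent sheaf of $U$ is an extension of the pull-back of $T^0$ by $\OO_U$. By (\ref{sing.prop}.2) and the local-to-global spectral sequence, $g$ lifts to a class of degree 1 in $\operatorname{Ext}^1$, and $\operatorname{Ext}^2$ vanishes in all positive degrees. We thus get compatible, $\Gm$-equivariant deformations $U_l$ over $\C[t]/(t^{l+1})$, with $\deg t=-1$, whose first order term induces $g$.

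For $j\geq 0$ let $A_j$ be the inverse limit over $l$ of the degree $j$ parts of $H^0(U_l,\OO)$. Since $H^1(Z,L^i)=0$ for $i\geq 1$, there are exact sequences
$$
0\to A_{j+1}\stackrel{t}{\to}A_j\to H^0(Z,L^j)\to 0.
$$
So $A:=A_0$ has a complete filtration by the ideals $A_j$, and the associated graded ring is the finitely generated algebra $\bigoplus_{j\geq 0}H^0(Z,L^j)$. Hence $A$ is a complete, Noetherian, local ring of dimension 3. Put $A_j:=A$ for $j<0$. The extended Rees algebra ${\mathcal R}:=\bigoplus_{j\in\Z}A_j$ is finitely generated over $A$.

Let ${\mathcal V}\subset\spec {\mathcal R}$ be the complement of the common zero set of the elements of positive degree. Then
$$
\pi:Y:=[{\mathcal V}/\Gm]\to\spec A
$$
is the weighted blow-up of the filtration. It is proper, it is an isomorphism over the punctured spectrum, and its exceptional divisor is $(t=0)=Z$, with normal bundle $L^{-1}$. The natural maps $U_l\to (t^{l+1}=0)\subset {\mathcal V}$ are isomorphisms, since both sides are flat deformations of $U$ and the maps are the identity on $U$.

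By the choice of $g$, at the points of $D$ the threefold $Y$ has local equations
$$
xy=t,\qquad xyz=t \qtq{or} xy=tz .
\eqno{(\ref{sing.prop}.3)}
$$
The last form occurs exactly at the zeros of $g$. At the other points of $Z$, the orbifold $Y$ is regular. Every nonempty closed subset of $Y$ meets $Z$, so these finitely many nodes are the only singularities of $Y$. By the theorem on formal functions $A=H^0(Y,\OO_Y)$. Therefore $A$ is normal and has an isolated singularity.

By Artin's theorem \cite[Thm.3.8]{Art}, an isolated formal singularity is algebraizable. So $A$ is the completed local ring of a normal, algebraic threefold singularity $(x\in X)$. The ideals $A_j$ have finite colength, hence they come from $\OO_{x,X}$. From now on $\pi:Y\to X$ denotes the corresponding weighted blow-up; its completion along $Z$ is unchanged.

{\it Step 3: Rationality.} The coarse space of $Y$ is locally a finite quotient of a smooth point or of a node, so it has rational singularities. By assumption and (\ref{sing.prop}.2), $H^i(Z,L^j)=0$ for $i>0$ and $j\geq 0$. The theorem on formal functions gives $R^i\pi_*\OO_Y=0$ for $i>0$. Thus $(x\in X)$ is rational.

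{\it Step 4: The link.} Replace $X$ by a small conical neighborhood of $x$. The orbifold $Y$ then retracts to $Z$, so $\pi_1(Y)=\pi_1(Z)$. Removing the nodes does not change $\pi_1(Y)$, because the link of a threefold node is simply connected. What remains is a smooth orbifold. Hence
$$
\pi_1\bigl(\Lk(x\in X)\bigr)=\pi_1(Y\setminus Z)\to\pi_1(Z)
$$
is surjective, and its kernel is normally generated by the small loops $\gamma_i$ around the components $Z_i$.

At a node $(xy=tz)$ the complement of $(t=0)$ is $\C^2\times\C^*$, and the loops around both local components of $Z$ represent the same generator. Every component of $D$ contains a node and $Z$ is connected, so all the $\gamma_i$ are conjugate.

The normal circle bundle of $Z$ restricts over $E_1$ and $E_2$ to lens spaces whose fundamental groups are generated by the fiber. By (\ref{sing.prop}.1), the common order of the $\gamma_i$ divides both $d+1$ and $d$. So they are trivial. \qed

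\begin{say}[Proof of Theorem \ref{main.thm}]\label{pf.main}
Propositions \ref{surf.prop} and \ref{sing.prop} show that every group that is balanced over finite groups is the link group of a 3-dimensional, isolated, rational singularity. Now use Lemma \ref{action.lem}. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{exmp.thm}]
For a finite group take $K$ to be a point.

For a Coxeter group let $K$ be the 2-skeleton of the Davis complex, in its decomposition into Coxeter polytopes \cite[Ch.7]{Dav}. It is simply connected, the action is proper and cocompact, and the quotient is a cone over a graph. Theorem \ref{main.thm} applies to its barycentric subdivision.

For the other two cases we use Lemma \ref{homol.lem} and Paragraph \ref{pf.main}. The group $V$ is finitely presented and simple, it contains $A_5$, and $H_2(V,\Z)=0$ \cite{SW}. So we can take $F=A_5$.

For $G=(\Gamma\times\Gamma)\rtimes\Z/2$ take $F=\Z/2$. The quotient $G/\ncl{F}$ is $H_1(\Gamma,\Z)=0$. By the Hochschild--Serre spectral sequence, $H_i(F,\Z)\to H_i(G,\Z)$ is an isomorphism for $i\leq 2$. \qed
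\end{say}

\section{Restrictions on link groups}

\begin{defn}\label{rfrs.defn}
A group $H$ is {\it RFRS} \cite{Ago08} if it has a chain of finite index normal subgroups $H=H_0\supset H_1\supset\cdots$, with trivial intersection, such that $H_{i+1}$ contains the kernel of $H_i\to H_1(H_i,\Q)$ for every $i$. This property passes to subgroups. A group is {\it virtually RFRS} if it has an RFRS subgroup of finite index, which we may take to be normal.

Let $G_1\subset G$ be such a normal subgroup and $1\neq g\in G_1$. Choose $i$ such that $g\in H_i\setminus H_{i+1}$, and let $G'$ be the intersection of the $G$-conjugates of $H_i$. Then $G'$ is normal of finite index in $G$, and it has the following property.
\begin{enumerate}
\item Every positive power of $g$ that lies in $G'$ is nonzero in $H_1(G',\Q)$.
\end{enumerate}
\end{defn}

Step 2 below adapts the standard argument that a K\"ahler group with $b_1>0$ has $b_2>0$; see \cite{ABCKT}.

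\begin{say}[Proof of Theorem \ref{conv.thm}]
The implication (\ref{conv.thm}.2) $\Rightarrow$ (\ref{conv.thm}.1) is Theorem \ref{main.thm}.

Conversely, let $G$ be the link group of an isolated, rational threefold singularity $(x\in X)$, where $X$ is a small conical neighborhood of $x$. Let $G_1\subset G$ be a normal RFRS subgroup of finite index and set $Q:=G/G_1$. Let $X_1\to X$ be the corresponding normal cover, ramified only at $x$. Take a $Q$-equivariant, projective log resolution $\pi:Y_1\to X_1$ that is an isomorphism over the punctured neighborhood. Let $E$ be its exceptional divisor.

{\it Step 1: $\pi_1(E)=G_1$.} The map $G_1\to\pi_1(Y_1)=\pi_1(E)$ is surjective, and its kernel is normally generated by the loops around the components of $E$.

On a resolution of any normal, isolated singularity, such loops vanish in the first rational homology of the link. Indeed, by the negativity lemma the classes of the exceptional divisors are linearly independent in the second cohomology of the resolution.

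Let $g\in G_1$ be such a loop and $G'\subset G_1$ a finite index normal subgroup of $G$. Some positive power of $g$ is a loop around an exceptional divisor on a resolution of the cover corresponding to $G'$. So this power vanishes in $H_1(G',\Q)$. By (\ref{rfrs.defn}.1), $g=1$.

Let $\tilde Y\supset\tilde E$ be the universal cover of $Y_1\supset E$. By what we just proved, $\tilde Y\setminus\tilde E$ is the universal cover of $X\setminus\{x\}$. The action of $G$ on it lifts the action of $Q$ on $Y_1$, so it extends to $\tilde Y$.

{\it Step 2: Every component of $E$ has trivial image in $\pi_1(E)$.} Otherwise pick $g\neq 1$ in such an image and take $G'$ as in (\ref{rfrs.defn}.1). Then $E':=\tilde E/G'$ is a projective snc surface with fundamental group $G'$. If $E'_i$ are its components, the restriction map
$$
H^1(G',\C)=H^1(E',\C)\to \textstyle{\bigoplus}_i H^1(E'_i,\C)
$$
is nonzero. Its image is a Hodge substructure. So there is a class $\beta\in H^1(G',\C)$ whose restrictions are holomorphic 1-forms $\omega_i$, not all zero.

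Let $h$ be a $G/G'$-invariant ample class on $E'$ and set $c:=\sum_ih\cap[E'_i]\in H_2(E',\Q)$. Then
$$
\sqrt{-1}\,\langle\beta\cup\bar\beta,c\rangle=
\sum_i\int_{E'_i}\sqrt{-1}\,\omega_i\wedge\bar\omega_i\wedge h>0.
$$
Since $\beta\cup\bar\beta$ comes from $H^2(G',\C)$, the image of $c$ in $H_2(G',\Q)$ is nonzero. It is also $G/G'$-invariant. This contradicts
$$
H_2(G',\Q)^{G/G'}\cong H_2(G,\Q)=0.
$$

{\it Step 3: The complex.} Let $K$ be the barycentric subdivision of the dual complex $\DD(\tilde E)$. It has dimension $\leq 2$. It is simply connected, since $\pi_1(\tilde E)=1$ surjects onto $\pi_1(K)$. By Step 2, $G_1$ acts freely on the set of strata of $\tilde E$. Thus $G$ acts properly and cocompactly on $K$, and $K/G=\DD(E)/Q$.

There are natural maps
$$
H^i\bigl(\DD(E),\C\bigr)\hookrightarrow H^i(E,\OO_E)\twoheadleftarrow R^i\pi_*\OO_{Y_1}\qquad (i>0);
$$
see \cite[Lem.32]{Kol13} for the injection and \cite[2.14]{Ste} for the surjection. The $Q$-invariant part of $R^i\pi_*\OO_{Y_1}$ is the $i$th direct image of the structure sheaf under $Y_1/Q\to X$. It vanishes, because both $Y_1/Q$ and $X$ have rational singularities. Hence
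$$
H^i(K/G,\C)=H^i\bigl(\DD(E),\C\bigr)^Q=0\qtq{for} i>0,
$$
and $K/G$ is $\Q$-acyclic. \qed
\end{say}

\end{document}
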